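\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Berg}{\mathcal{A}^2_\nu}
\newcommand{\bdd}{\mathcal{B}}
\newcommand{\trc}{\mathcal{S}^1}
\newcommand{\toep}{\mathfrak{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ucop}{C_{b,u}^{(L)}(\mathcal{A}^2_\nu)}
\newcommand{\ucf}{C_{b,u}^{(R)}(\Omega)}
\newcommand{\domop}{\mathcal{D}^r_{\mathrm{op}}}

\title[The radial Toeplitz algebra of a bounded symmetric domain]
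{A short proof of the characterizations of the radial Toeplitz algebra
on bounded symmetric domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dawson, Dewage and \'Olafsson characterized the radial Toeplitz algebra on
the weighted Bergman space $\mathcal{A}^2_\nu(\Omega)$ of a bounded symmetric
domain through uniform continuity, the $\alpha$-Berezin transform, and
invariant differential operators. We give a short, complete proof of all of
these characterizations. An inequality of Herz, applied to a product of two
Toeplitz operators, replaces the theory of weakly localized operators. A
parametrix for the Laplacian replaces the differential shift operators and
the discrete heat equation. The proof applies to every weight and to the
exceptional domains, and it also gives the density of Toeplitz operators in
the full Toeplitz algebra for every weight.
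\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Omega=G/K$ be an irreducible bounded symmetric domain of rank $r$ and
genus $g$, and let $\Berg$, $\nu>g-1$, be its weighted Bergman space. The
Toeplitz operators with bounded symbols generate the Toeplitz algebra
$\toep$, and its $K$-invariant elements form the radial Toeplitz algebra
$\toep^K$. On the unit disc, Su\'arez studied this algebra by means of the
$\alpha$-Berezin transform and the Laplacian of an operator
\cite{S04,S05,S08}; see \cite{BHV14} for the unit ball. Werner's quantum
harmonic analysis (QHA) \cite{W84} was brought to Toeplitz algebras by
Fulsche \cite{F20}, and was used in \cite{DDMO25} to describe $\toep^K$ for
the unweighted Bergman space of the ball.

For general $\Omega$, Dawson, Dewage and \'Olafsson state the following
description \cite[Theorem 4.11]{DDO26}. Our main goal is to prove it
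directly (see Corollary \ref{cor:main}; the notation is explained in
Sections \ref{sec:prelim} and \ref{sec:radial}).

\begin{theorem*}
For every $\nu>g-1$, with closures and limits taken in the operator norm,
\begin{align*}
\toep^K&=\ucop^K
 =\overline{L^\infty(\Omega)^K\ast\trc}
 =\{S\in\bdd^K\mid \varphi_\alpha\ast S\to S\}\\
&=\{S\in\bdd^K\mid T_{B_\alpha(S)}\to S\}
 =\overline{\{T_a\mid a\in\ucf^K\}}
 =L^1(\Omega)^K\ast\ucop^K .
\end{align*}
This algebra is also the $C^*$-algebra generated by the Toeplitz operators
with bounded radial symbols.
\end{theorem*}

For the proof, \cite{DDO26} refers to the argument of
\cite[Theorem 6.14]{DDMO25}, after extending the QHA calculus to $\Omega$
and estimating a trace norm through the Faraut--Kor\'anyi expansion and
Upmeier's dimension formula. We keep the mechanism of \cite{DDMO25}, which
combines an approximate identity with the commutativity of radial
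convolution. We reduce the calculus to one identity between Berezin
transforms, and the trace estimate to a product of two Hilbert--Schmidt
operators.

The deeper issue is that an element of $\toep^K$ is built from products of
Toeplitz operators whose symbols need not be radial. The known way to handle
such products is to prove that Toeplitz operators are dense in $\toep$ and
then to average over $K$ (compare \cite{DM23}). Xia proved this density for
the ball \cite{X15}, and Dewage and Mitkovski shortened his proof
\cite{DM25}. Dewage \cite{D26} extended it to $\Omega$ under the restriction
$\nu>g-1+(r-1)a_\Omega/2$, where $a_\Omega$ is the root multiplicity. All
three proofs pass through the algebra of weakly localized operators of
\cite{IMW15}, and the restriction comes from the Forelli--Rudin estimates.
We need neither of these, and the restriction disappears (see Theorem
\ref{theo:density}):

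\begin{theorem*}
For every $\nu>g-1$, we have $\toep=\overline{\{T_a\mid a\in L^\infty(\Omega)\}}$.
\end{theorem*}

The idea of writing an operator as an integral of QHA convolutions is taken
from \cite{DM25}; see also \cite{WZ21}. What we add is that, for a product
$T_aT_b$, an inequality of Herz \cite{He70} makes this integral converge
absolutely in the operator norm, so there is nothing to localize or
truncate. We know of no earlier proof, either of the density or of the
inclusion $\toep^K\subseteq\ucop$, for $g-1<\nu\le g-1+(r-1)a_\Omega/2$.

A second description of $\toep^K$ is given in \cite[Theorem 8.3]{DDO26} for
the classical domains. It involves the smooth operators $\bdd^\infty$ and the
common domain $\domop$ of $r$ invariant differential operators. Its proof
uses the Unterberger--Upmeier formula \cite{UU94}, a discrete heat equation,
and a theorem of Helgason on the center of the enveloping algebra. We obtain
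it from the local Green function of the Laplacian $\Delta$, on every domain
(see Theorem \ref{theo:laplace}):

\begin{theorem*}
For every $\Omega$ and every $\nu>g-1$,
\[
\toep^K=\big(\overline{\bdd^\infty}\big)^K=\big(\overline{\domop}\big)^K
=\big(\overline{\Dom(\Delta)}\big)^K .
\]
\end{theorem*}

Beyond basic facts on $\Omega$ and $\Berg$, we quote only textbook results:
the orthogonality relations, Harish-Chandra's estimate for the spherical
function $\Xi$, the existence of the Green function of a ball, and, for one
equality, the Cohen--Hewitt theorem. No result on Toeplitz algebras is
assumed.

Section \ref{sec:prelim} sets up the notation. In Section \ref{sec:radial},
we characterize the radial limits of Toeplitz operators, which already
describes the algebra generated by radial symbols. In Section
\ref{sec:products}, we treat products and finish the proof of the main
theorem. Differential operators are the subject of Section \ref{sec:laplace}.

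\section{Preliminaries}\label{sec:prelim}

\subsection{Bounded symmetric domains}
We take $\Omega\subset\C^n$ in its Harish-Chandra realization and refer to
\cite{FK90} for the standard facts in this subsection and the next. The
identity component $G$ of the automorphism group is a simple Lie group with
trivial center, and $K$ is the stabilizer of $0$. Let $h(z,w)$ be the Jordan
triple determinant. It is a polynomial in $z$ and $\overline w$ with no zeros
on $\Omega\times\Omega$. The function $h(z):=h(z,z)$ is $K$-invariant and
vanishes on $\partial\Omega$. It satisfies $h(0)=1$, and $0<h<1$ on
$\Omega\setminus\{0\}$.

We regard functions on $\Omega$ as right $K$-invariant functions on $G$. The
Haar measure $dx$ is normalized to induce the invariant measure
$d\mu_0=h(z)^{-g}dz$, and $L^p(\Omega)$ means $L^p(\Omega,d\mu_0)$. We have
\begin{equation}\label{eq:hint}
h^\alpha\in L^1(G)\quad\text{for }\alpha>g-1,
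\end{equation}
and for such $\alpha$ we put $\varphi_\alpha=c_\alpha h^\alpha$, with
$c_\alpha$ chosen so that $\int_G\varphi_\alpha=1$. Translations and
convolutions on $G$ are
\[
\ell_yf(x)=f(y^{-1}x),\qquad r_yf(x)=f(xy),\qquad
(f_1\ast f_2)(x)=\int_G f_1(xy)f_2(y^{-1})\,dy .
\]
A $K$-invariant function on $\Omega$ is called radial, and a superscript $K$
always indicates the $K$-invariant elements of a set. Since
$x^{-1}\in KxK$, radial functions satisfy $f(x^{-1})=f(x)$. Inversion
reverses the order of a convolution, so
\begin{equation}\label{eq:gelfand}
\psi\ast f=f\ast\psi\qquad\text{for radial }\psi\in L^1(\Omega)
\text{ and radial }f\in L^1(\Omega)\cup L^\infty(\Omega).
\end{equation}

\subsection{The Bergman space}
Fix $\nu>g-1$. The space $\Berg$ consists of the holomorphic functions in
$L^2(\Omega,\varphi_\nu\,d\mu_0)$. Its reproducing kernel is $h(z,w)^{-\nu}$,
and $e_w=h(w)^{\nu/2}h(\cdot,w)^{-\nu}$ is the normalized kernel at $w$. We
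write $e_x=e_{x\cdot0}$ for $x\in G$. The operators
$\pi(x)u=e_x\cdot(u\circ x^{-1})$ form a strongly continuous, irreducible,
projective unitary representation of $G$. In particular,
\begin{equation}\label{eq:overlap}
|\ip{e_{xy}}{e_x}|=|\ip{e_y}{1}|=h(y)^{\nu/2}.
\end{equation}
The orthogonality relations (\cite[14.3.3]{Di77}, applied to the central
extension of $G$ by the circle defined by $\pi$) read
\begin{equation}\label{eq:orth}
c_\nu\int_G|\ip{u}{\pi(x)v}|^2\,dx=\|u\|^2\|v\|^2,\qquad u,v\in\Berg .
\end{equation}
The constant is found by taking $u=v=1$.

Let $\bdd$ and $\trc$ be the bounded and the trace-class operators on
$\Berg$. For $a\in L^\infty(\Omega)$, the Toeplitz operator $T_a$ is the
compression to $\Berg$ of multiplication by $a$. We set
\[
\cC=\overline{\{T_a\mid a\in L^\infty(\Omega)\}},
\]
and we let $\toep$ be the $C^*$-algebra generated by $\cC$. The Berezin
transform of $S\in\bdd$ is the bounded smooth function
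$B(S)(z)=\ip{Se_z}{e_z}$. The map $B$ is injective, because a function
holomorphic in $(z,\overline w)$ is determined by its values for $z=w$.

\subsection{Convolutions of operators}
The group acts on $\bdd$ by $\lambda_x(S)=\pi(x)S\pi(x)^*$. On $\trc$, this
action is continuous in the trace norm. Define
\[
f\ast S=\int_Gf(x)\lambda_x(S)\,dx,\qquad (S\ast A)(x)=\tr(S\lambda_x(A)),
\]
the integral being a weak one. For $\psi\in L^1(G)$, $f\in L^\infty(G)$,
$S\in\bdd$ and $A\in\trc$, we have
\begin{equation}\label{eq:young}
\|\psi\ast S\|\le\|\psi\|_1\|S\|,\qquad
\|\psi\ast A\|_1\le\|\psi\|_1\|A\|_1,\qquad
\|f\ast A\|\le c_\nu^{-1}\|f\|_\infty\|A\|_1 .
\end{equation}
Only the last bound needs comment. For $A$ of rank one, \eqref{eq:orth} and
the Cauchy--Schwarz inequality give
$\int_G|\ip{\lambda_x(A)u}{v}|\,dx\le c_\nu^{-1}\|A\|_1\|u\|\|v\|$, and the
singular value decomposition extends this to all $A\in\trc$. By Fubini's
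theorem,
\[
(f\ast\psi)\ast A=f\ast(\psi\ast A),\qquad
(\psi\ast f)\ast A=\psi\ast(f\ast A),\qquad
B(\psi\ast S)=\psi\ast B(S).
\]

Let $\Phi$ be the orthogonal projection onto the constants. Then
$P_x:=\lambda_x(\Phi)$ is the orthogonal projection onto $\C e_x$. Since
$\ip{u}{e_z}=h(z)^{\nu/2}u(z)$ and $B(\Phi)=h^\nu$, we have
\begin{equation}\label{eq:toep}
T_a=c_\nu\,a\ast\Phi,\qquad B(S)=S\ast\Phi,\qquad B(T_a)=a\ast\varphi_\nu .
\end{equation}

An operator is radial if it is fixed by all $\lambda_k$, $k\in K$. The
average $S^\#=\int_K\lambda_k(S)\,dk$ is a contractive projection of $\bdd$
onto $\bdd^K$. With $f^\#=\int_K\ell_kf\,dk$, we have $T_a^\#=T_{a^\#}$ and
$B(S^\#)=B(S)^\#$. Since $\lambda_x(f\ast S)=(\ell_xf)\ast S$, the operator
$f\ast S$ is radial whenever $f$ is.

\subsection{Uniform continuity}
The operators $S$ for which $x\mapsto\lambda_x(S)$ is norm continuous form a
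$C^*$-algebra $\ucop$. The functions $a\in L^\infty(\Omega)$ for which
$y\mapsto r_ya$ is continuous from $G$ to $L^\infty(G)$ form the space $\ucf$.
Translation is continuous in $L^1(G)$, and $r_y(a\ast\psi)=a\ast r_y\psi$.
Hence
\begin{equation}\label{eq:smoothing}
L^1(G)\ast\bdd\subseteq\ucop,\qquad L^\infty(\Omega)\ast L^1(\Omega)\subseteq\ucf .
\end{equation}

\section{The \texorpdfstring{$\alpha$}{alpha}-Berezin transform and radial operators}
\label{sec:radial}

\subsection{Approximation by Toeplitz operators}
We start with two standard lemmas. The second one appears in \cite{DM25} and
\cite{D26}, and its duality argument goes back to Berger and Coburn
\cite{BC94}.

\begin{lemma}\label{lem:approx}
As $\alpha\to\infty$, we have $\varphi_\alpha\ast S\to S$ for
$S\in\ucop^K$, $\varphi_\alpha\ast\psi\to\psi$ for $\psi\in L^1(\Omega)^K$,
and $T_{a\ast\varphi_\alpha}\to T_a$ for $a\in L^\infty(\Omega)$, all in norm.
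\end{lemma}

\begin{proof}
The continuous function $h$ attains its maximum on $\overline\Omega$ only at
$0$. So the probability measures
$\varphi_\alpha\,d\mu_0=c_\alpha h^{\alpha-g}dz$ concentrate at $0$. Let $G$
act isometrically on a Banach space, and let $v$ be a $K$-fixed vector with
continuous orbit. Then $\|x\cdot v-v\|$ is a bounded continuous function on
$\Omega$ that vanishes at $0$. Therefore
$\int_G\varphi_\alpha(x)\,x\cdot v\,dx\to v$. Apply this to $S\in\bdd$, to
$\psi\in L^1(G)$, and to $\Phi\in\trc$. The last case and \eqref{eq:young}
give $T_{a\ast\varphi_\alpha}=c_\nu\,a\ast(\varphi_\alpha\ast\Phi)\to T_a$.
\end{proof}

\begin{lemma}\label{lem:conv}
If $f\in L^\infty(G)$ and $A\in\trc$, then $f\ast A\in\cC$.
\end{lemma}

\begin{proof}
If $\tr(SP_y)=0$ for all $y$, then $B(S)=0$, and so $S=0$. By the
Hahn--Banach theorem, the $P_y$ span a dense subspace of $\trc$. By
\eqref{eq:young}, we may therefore assume that $A=P_y$. In that case
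$f\ast A=c_\nu^{-1}T_a$, where $a(x)=\int_Kf(xky^{-1})\,dk$.
\end{proof}

\subsection{The \texorpdfstring{$\alpha$}{alpha}-Berezin transform}
For $\alpha\ge0$, let $\Phi_\alpha$ be the integral operator on $\Berg$ with
the bounded kernel $c_\nu^{-1}c_{\nu+\alpha}\,h(z,w)^\alpha$. The reproducing
property gives
\begin{equation}\label{eq:Phi}
B(\Phi_\alpha)=c_\nu^{-1}\varphi_{\nu+\alpha}.
\end{equation}
Since $B$ is injective, $\Phi_\alpha$ is radial and is the operator
$\Phi^\nu_\alpha$ of \cite{DDO26}.

For integer $\alpha$, the kernel is a polynomial and $\Phi_\alpha$ has finite
rank. For real $\alpha\ge n$, it is of trace class. Indeed, let
$N=1+\sum_jz_j\partial/\partial z_j$. The spaces of homogeneous polynomials
form an orthogonal decomposition of $\Berg$. The one of degree $m$ has
dimension at most $(m+1)^{n-1}$, and $N$ acts on it by $m+1$. Thus $N^{-n}$
is Hilbert--Schmidt. So is $N^n\Phi_\alpha$, because its kernel is a
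combination of $h(z,w)^{\alpha-j}$, $0\le j\le n$, with polynomial
coefficients, and is therefore bounded. Hence
$\Phi_\alpha=N^{-n}(N^n\Phi_\alpha)\in\trc$.

We only need large $\alpha$, so from now on $\alpha\ge n$. The
$\alpha$-Berezin transform of $S\in\bdd$ is
\[
B_\alpha(S)=S\ast\Phi_\alpha .
\]
It belongs to $\ucf$, since $r_yB_\alpha(S)=S\ast\lambda_y(\Phi_\alpha)$, and
it is radial if $S$ is radial. The next identity is
\cite[Lemma 4.7(2)]{DDO26}, for which we give a direct proof.

\begin{proposition}\label{prop:identity}
If $S\in\bdd^K$, then $T_{B_\alpha(S)}=\varphi_{\nu+\alpha}\ast S$.
\end{proposition}

\begin{proof}
For radial $\psi\in L^1(\Omega)$ and $A\in\trc$, we have
$(S\ast A)\ast\psi=S\ast(\psi\ast A)$, since both sides equal
$\int_G\psi(y)\tr(S\lambda_{xy}(A))\,dy$ at $x$. Also,
$\varphi_\nu\ast\Phi_\alpha=\varphi_{\nu+\alpha}\ast\Phi$, since by
\eqref{eq:Phi} and \eqref{eq:gelfand} both operators have Berezin transform
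$c_\nu^{-1}\varphi_\nu\ast\varphi_{\nu+\alpha}$. Therefore
\[
B(T_{B_\alpha(S)})=(S\ast\Phi_\alpha)\ast\varphi_\nu
=S\ast(\varphi_{\nu+\alpha}\ast\Phi)
=B(S)\ast\varphi_{\nu+\alpha}=B(\varphi_{\nu+\alpha}\ast S),
\]
where the last step uses \eqref{eq:gelfand} for the radial function $B(S)$.
The injectivity of $B$ finishes the proof.
\end{proof}

\subsection{Radial limits of Toeplitz operators}

\begin{theorem}\label{theo:radial}
For $S\in\bdd^K$, the following are equivalent:
\begin{enumerate}
\item $S\in\ucop$.
\item $\varphi_\alpha\ast S\to S$ in norm.
\item $T_{B_\alpha(S)}\to S$ in norm.
\item $S\in\overline{\{T_a\mid a\in\ucf^K\}}$.
\item $S\in\overline{L^\infty(\Omega)^K\ast\trc}$.
\item $S\in\cC$.
\item $S=\psi\ast T$ for some $\psi\in L^1(\Omega)^K$ and $T\in\ucop^K$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (1)$\Rightarrow$(2) is Lemma \ref{lem:approx}, and
(2)$\Rightarrow$(3) is Proposition \ref{prop:identity}. Next,
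(3)$\Rightarrow$(4) holds because $B_\alpha(S)\in\ucf^K$, and
(4)$\Rightarrow$(5) holds because $T_a=a\ast(c_\nu\Phi)$. Lemma
\ref{lem:conv} gives (5)$\Rightarrow$(6).

Assume (6). If $T_{a_j}\to S$, then $T_{a_j^\#}\to S^\#=S$. So it is enough
to prove (1) for $T_a$ with $a$ radial. By Lemma \ref{lem:approx} and
\eqref{eq:gelfand},
\[
T_a=\lim_{\alpha\to\infty}T_{a\ast\varphi_\alpha}
=\lim_{\alpha\to\infty}T_{\varphi_\alpha\ast a}
=\lim_{\alpha\to\infty}\varphi_\alpha\ast T_a ,
\]
and this limit lies in $\ucop$ by \eqref{eq:smoothing}.

Finally, (7)$\Rightarrow$(1) follows from \eqref{eq:smoothing}. For the
converse, we use the Cohen--Hewitt theorem \cite[(32.22)]{HR70}: if a Banach
algebra $\mathcal A$ has a bounded left approximate identity and $X$ is a
left Banach $\mathcal A$-module, then the set of products $\mathcal A\cdot X$
is a closed subspace of $X$. By Lemma \ref{lem:approx}, the theorem applies
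to $\mathcal A=L^1(\Omega)^K$ and $X=\ucop^K$, and $\mathcal A\cdot X$ is
dense in $X$.
\end{proof}

The proof shows that it makes no difference in (2) and (3) whether
$\alpha\to\infty$ through the reals or through the integers.

\section{Products of Toeplitz operators and the radial Toeplitz algebra}
\label{sec:products}

\subsection{The Harish-Chandra function}
Let $\Xi$ be the spherical function of $G/K$ with spectral parameter $0$. It
is continuous, positive and radial, and it satisfies
\begin{equation}\label{eq:Xi}
\int_K\Xi(xky)\,dk=\Xi(x)\Xi(y),\qquad \Xi\in L^q(G)\ \text{ for all } q>2 .
\end{equation}
These facts hold for every connected semisimple Lie group with finite center;
see \cite[\S4.6]{GV88} or \cite[Chapter VII, \S8]{Kn86}. As $\nu>g-1$,
\eqref{eq:hint} shows that $h^{\nu/2}\in L^p(G)$ for some $p\in(1,2)$.
H\"older's inequality then gives
\begin{equation}\label{eq:integrable}
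\int_Gh(y)^{\nu/2}\,\Xi(y)\,dy<\infty .
\end{equation}

The following inequality is due to Herz \cite{He70}; see also \cite{CHH88}.

\begin{lemma}\label{lem:herz}
If $U,V\in L^2(\Omega)$ are nonnegative and $y\in G$, then
$\int_GU(xy)V(x)\,dx\le\Xi(y)\|U\|_2\|V\|_2$.
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality with the weight $\Xi(x)/\Xi(xy)$, followed
by a change of variable in the first factor,
\[
\Big(\int_GU(xy)V(x)\,dx\Big)^2\le
\int_GU(x)^2\,\frac{\Xi(xy^{-1})}{\Xi(x)}\,dx\;
\int_GV(x)^2\,\frac{\Xi(xy)}{\Xi(x)}\,dx .
\]
In each factor, replace $x$ by $xk$ and average over $k\in K$. By
\eqref{eq:Xi}, the factors equal $\Xi(y^{-1})\|U\|_2^2$ and
$\Xi(y)\|V\|_2^2$. Finally, $\Xi(y^{-1})=\Xi(y)$.
\end{proof}

\subsection{Density of Toeplitz operators}

\begin{theorem}\label{theo:density}
For every $\nu>g-1$, we have $\toep=\cC$.
\end{theorem}

\begin{proof}
The space $\cC$ is closed and self-adjoint, so it suffices to show that
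$T_aT_b\in\cC$ for $a,b\in L^\infty(\Omega)$. By Lemma \ref{lem:approx} and
\eqref{eq:smoothing}, we may assume that $b\in\ucf$. For $y\in G$, put
\[
F(y)=c_\nu^2\int_Ga(x)b(xy)\,P_xP_{xy}\,dx
=c_\nu^2\,(a\cdot r_yb)\ast(\Phi P_y).
\]
By Lemma \ref{lem:conv}, $F(y)\in\cC$. By \eqref{eq:young}, $F$ is norm
continuous, since $r_yb\in L^\infty(G)$ and $\Phi P_y\in\trc$ depend
continuously on $y$.

Let $u,v\in\Berg$ be unit vectors, and set $U(x)=|\ip{u}{e_x}|$ and
$V(x)=|\ip{v}{e_x}|$. Then $\|U\|_2=\|V\|_2=c_\nu^{-1/2}$. By
\eqref{eq:overlap} and Lemma \ref{lem:herz},
\begin{equation}\label{eq:key}
\int_G|\ip{P_xP_{xy}u}{v}|\,dx=h(y)^{\nu/2}\int_GU(xy)V(x)\,dx
\le c_\nu^{-1}h(y)^{\nu/2}\,\Xi(y).
\end{equation}
Thus $\|F(y)\|\le c_\nu\|a\|_\infty\|b\|_\infty h(y)^{\nu/2}\,\Xi(y)$, and by
\eqref{eq:integrable} the Bochner integral $\int_GF(y)\,dy$ exists in $\cC$.
Moreover, \eqref{eq:key} and \eqref{eq:integrable} justify Fubini's theorem
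and the substitution $x'=xy$ in
\[
\ip{T_aT_bu}{v}=c_\nu^2\int_G\int_Ga(x)b(x')\ip{P_xP_{x'}u}{v}\,dx'\,dx
=\int_G\ip{F(y)u}{v}\,dy .
\]
Hence $T_aT_b=\int_GF(y)\,dy\in\cC$.
\end{proof}

\subsection{The main theorem}

\begin{corollary}\label{cor:main}
Each of the conditions in Theorem \ref{theo:radial} describes $\toep^K$, and
$\toep^K$ is the $C^*$-algebra generated by the Toeplitz operators with
bounded radial symbols.
\end{corollary}

\begin{proof}
By Theorem \ref{theo:density}, condition (6) says that $S\in\toep^K$. The
sets appearing in (4), (5) and (7) consist of radial operators, so they all
equal $\toep^K$. The $C^*$-algebra generated by radial symbols lies between
the set in (4) and $\toep^K$.
\end{proof}

\section{Invariant differential operators and the radial Toeplitz algebra}
\label{sec:laplace}

For a $G$-invariant differential operator $D$ on $\Omega$, we follow
\cite{S04,DDO26} and set
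\[
\Dom(D)=\{S\in\bdd\mid DB(S)=B(T)\text{ for some }T\in\bdd\}.
\]
Let $\Delta$ be the Laplace--Beltrami operator. The space $\domop$ of
\cite{DDO26} is $\bigcap_{k=1}^r\Dom(\Delta_k)$, where the $\Delta_k$ are
certain invariant differential operators and $\Delta_1$ is a nonzero multiple
of $\Delta$ plus a constant. All that we use about it is that
\[
\bigcap_D\Dom(D)\subseteq\domop\subseteq\Dom(\Delta).
\]
Let $\bdd^\infty$ be the space of operators $S$ for which
$x\mapsto\lambda_x(S)$ is smooth in the operator norm.

\begin{lemma}\label{lem:parametrix}
There are radial functions $\eta,\psi\in L^1(\Omega)$ with the following
property. If $S,T\in\bdd$ and $\Delta B(S)=B(T)$, then
\[
S^\#=\eta\ast T^\#+\psi\ast S^\# .
\]
\end{lemma}

\begin{proof}
Let $E$ be the Dirichlet Green function of a geodesic ball centered at $0$,
with pole at $0$, normalized so that $\Delta E=\delta_0$ with respect to
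$\mu_0$. It is locally integrable, smooth away from $0$, and radial by
uniqueness. Let $\eta=\chi E$, where $\chi$ is a smooth radial function that
has compact support in the ball and equals $1$ near $0$. Then
$\Delta\eta=\delta_0-\psi$ for a radial $\psi\in C_c^\infty(\Omega)$. Pairing
this identity with the smooth function $z\mapsto B(S)(x\cdot z)$, for each
$x\in G$, and using the invariance of $\Delta$, we get
\[
B(S)=B(T)\ast\eta+B(S)\ast\psi .
\]
Left translations commute with convolution on the right. So averaging over
$K$ and applying \eqref{eq:gelfand} yields
\[
B(S^\#)=B(T^\#)\ast\eta+B(S^\#)\ast\psi=B(\eta\ast T^\#+\psi\ast S^\#).
\]
The claim follows because $B$ is injective.
\end{proof}

\begin{theorem}\label{theo:laplace}
Let $\cD$ be either $\bdd^\infty$ or any set with
$\bigcap_D\Dom(D)\subseteq\cD\subseteq\Dom(\Delta)$. Then
\[
\big(\overline{\cD}\big)^K=\ucop^K=\toep^K .
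\]
\end{theorem}

\begin{proof}
If $S\in\cD$, then $S^\#\in\ucop$. For $\cD=\bdd^\infty$ this is clear, and
otherwise it follows from Lemma \ref{lem:parametrix} and
\eqref{eq:smoothing}. If $S$ is radial and $S_j\to S$ with $S_j\in\cD$, then
$S_j^\#\to S$. Hence $(\overline{\cD})^K\subseteq\ucop^K$.

Conversely, let $S\in\ucop^K$. Then $S$ is the norm limit of operators
$\psi\ast S$, where $\psi\in C_c^\infty(\Omega)^K$ runs through probability
densities whose supports shrink to $0$. Each $\psi\ast S$ lies in
$\bdd^\infty$, because $x\mapsto\ell_x\psi$ is smooth in $L^1(G)$. It also
lies in every $\Dom(D)$. Indeed, $D\psi\in C_c^\infty(\Omega)^K$, and by
\eqref{eq:gelfand},
\[
DB(\psi\ast S)=D(B(S)\ast\psi)=B(S)\ast D\psi=B((D\psi)\ast S).
\]
Thus $S\in\overline{\cD}$. The second equality is Corollary \ref{cor:main}.
\end{proof}

\end{document}
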